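\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\thin}{\mathrm{thin}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\emp}{\varnothing}

\title{Local Node Differential Privacy on Sparse Graphs:\\ Degree Distributions and a Tight Round Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when \emph{local node differential privacy} (LNDP) allows an analyst to learn anything about a sparse graph besides its degree distribution, and how the answer depends on interaction.

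Consider $n$-node graphs sampled from graphons whose edge probabilities are at most $D/n$. We prove that $r$-round LNDP protocols cannot distinguish \emph{any} two such models with the same degree distribution when $D\le n^{\alpha_r-\Omega(1)}$, where
\[
\alpha_r=\frac1{6-2^{3-r}}=\frac12,\ \frac14,\ \frac15,\ \frac2{11},\ \dots
\]
When $D\le n^{1/6-\Omega(1)}$, no number of rounds suffices. Each of these exponents is optimal: we give an $r$-round algorithm that estimates degree assortativity once $D\ge n^{\alpha_r+\Omega(1)}$. Thus every additional round makes LNDP strictly more powerful. This answers a question of Raskhodnikova, Smith, Wagaman, and Zavyalov (FOCS 2026), who asked whether interaction helps at all.

We also treat arbitrary graphons with expected degrees at most $D$, including highly clustered ones. For $D\le n^{1/9-\Omega(1)}$, protocols with unlimited interaction again see only the degree distribution. In particular, they cannot distinguish an Erd\H{o}s--R\'enyi graph from a disjoint union of cliques.
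\end{abstract}

\section{Introduction}

In a social or contact network, participants know their own ties, and there may be nobody whom they all trust with the whole graph. \emph{Local node differential privacy} (LNDP), introduced by Raskhodnikova, Smith, Wagaman, and Zavyalov \cite{RSWZa}, is designed for this situation. Nodes send randomized messages about their neighborhoods, and all messages together must hide the entire neighborhood of any one node.

Two families of statistics are known to be estimable in this model. The first consists of linear queries about the degree distribution \cite{RSWZa}. The second consists of counts of $k$-node subgraphs, which can be estimated with error $O(n^{k-1/2})$ \cite{RSWZb}. For a connected pattern, this error exceeds the count itself when degrees are $o(\sqrt n)$. Since networks of people are typically sparse, this leaves two basic questions. \emph{What can be learned about a sparse graph besides its degrees? Does interaction between the nodes and the server help?} The second question is posed in \cite{RSWZa}. We answer the two together: degrees are all that can be learned up to a polynomial threshold, and the threshold depends on the exact number of rounds.

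\paragraph{Problem formulation}
A \emph{graphon} is a symmetric measurable function $p:[0,1]^2\to[0,1]$, which may depend on $n$. To sample $G(n,p)$, give each node $i$ an independent uniform \emph{type} $x_i\in[0,1]$, and include each edge $ij$ independently with probability $p(x_i,x_j)$. Nodes see their neighborhoods but not their types. Write $\bar p(x)=\int p(x,y)\,dy$. For $D\ge1$, we call a graphon
\begin{itemize}
\item \emph{$D$-flat} if $p\le D/n$ everywhere, and
\item \emph{$D$-sparse} if $\bar p\le D/n$ everywhere.
\end{itemize}
Flat graphons include the usual sparse stochastic block models. Sparse graphons also include random geometric graphs, unions of cliques, and graphs obtained by sampling $n$ individuals with replacement from any population network of maximum degree at most a $D/n$ fraction of its size. Two graphons $p_0,p_1$ are \emph{degree-equivalent} if $\bar p_0(x)$ and $\bar p_1(x)$ have the same distribution for uniform $x$.

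The \emph{advantage} of a protocol on $(p_0,p_1)$ is the total variation (TV) distance between its transcripts on $G(n,p_0)$ and $G(n,p_1)$. Protocols may depend on $p_0$ and $p_1$, but must be private on all graphs. In our lower bounds, $\eps>0$ is any constant and $\delta\le n^{-\omega(1)}$. We write $r=\infty$ for protocols whose number of rounds is an arbitrary function of $n$.

\subsection{Our Contributions}

\paragraph{Only degrees are visible}
Our main impossibility result covers every pair of flat graphons and every number of rounds.

\begin{theorem}[Flat graphons]\label{thm:flat}
Let $r\in\{1,2,\dots\}\cup\{\infty\}$, and let $p_0,p_1$ be degree-equivalent $D$-flat graphons. Every $r$-round $(\eps,\delta)$-LNDP protocol has advantage at most
\[
n^{o(1)}\cdot\frac{D^{3-2^{2-r}}}{\sqrt n}.
\]
\end{theorem}

The bound tends to zero when $D\le n^{\alpha_r-\Omega(1)}$, where $\alpha_r=1/(6-2^{3-r})$; see Table~\ref{tab}. For example, below the exponent $1/6$, no protocol distinguishes an Erd\H{o}s--R\'enyi graph from two equal communities with no edges between them. A trusted curator, in contrast, can consistently estimate a bounded graphon under node privacy at polylogarithmic degree \cite{BCS}.

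\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccccc}
\toprule
Number of rounds & $1$ & $2$ & $3$ & $4$ & unlimited\\
\midrule
Threshold for $D$ & $n^{1/2}$ & $n^{1/4}$ & $n^{1/5}$ & $n^{2/11}$ & $n^{1/6}$\\
Information bound $\Gamma_r$ & $D^2$ & $D^3$ & $D^{7/2}$ & $D^{15/4}$ & $D^4$\\
\bottomrule
\end{tabular}
\caption{The first row gives the degree at which some pair of degree-equivalent flat graphons becomes distinguishable (Theorems~\ref{thm:flat} and~\ref{thm:alg}). The second bounds the information in a transcript (Theorem~\ref{thm:info}). Both omit factors of $n^{o(1)}$.}\label{tab}
\end{table}

\paragraph{A matching algorithm and a round hierarchy}
A single natural statistic shows that Theorem~\ref{thm:flat} is tight for every $r$. \emph{Assortativity} \cite{New} measures whether high-degree nodes tend to be adjacent to each other. For $\kappa\in[-1,1]$, let $p^\kappa$ be the graphon with two equally likely classes $a\in\{-1,1\}$ and
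\begin{equation}\label{eq:assort}
p^\kappa(a,b)=\frac Dn\cdot\frac{4+a+b+\kappa ab}{8}.
\end{equation}
The two classes have expected degrees about $3D/8$ and $5D/8$, regardless of $\kappa$. So these graphons are $D$-flat and degree-equivalent, and $\kappa$ controls their assortativity.

\begin{theorem}[Estimating assortativity; Theorem~\ref{thm:alg} (informal version)]
For every fixed $r$, there is an $r$-round LNDP algorithm that estimates $\kappa$ with error $o(1)$ when $D\ge n^{\alpha_r+\Omega(1)}$.
\end{theorem}

\begin{corollary}[Round hierarchy]\label{cor:hier}
Fix $\eps,\alpha\in(0,1)$ and $1\le r\le\infty$. Let $\delta=n^{-\log n}$ and $D=n^\alpha$.
\begin{enumerate}
\item[(a)] Suppose $\alpha<\alpha_r$, and let $W_0,W_1$ be fixed graphons. The best advantage of an $r$-round $(\eps,\delta)$-LNDP protocol on $(\frac DnW_0,\frac DnW_1)$ is $o(1)$ if $W_0,W_1$ are degree-equivalent, and $1-o(1)$ otherwise.
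\item[(b)] Suppose $\alpha>\alpha_r$. Then some $r$-round $(\eps,\delta)$-LNDP protocol distinguishes $\kappa=-1$ from $\kappa=1$ in \eqref{eq:assort} with advantage $1-o(1)$.
\end{enumerate}
In particular, for $\alpha_{r+1}<\alpha<\alpha_r$, the problem in (b) is solvable in $r+1$ rounds, while $r$ rounds give advantage $o(1)$.
\end{corollary}

\paragraph{Clustered graphs}
Flat graphons produce few triangles. Our last theorem allows arbitrary local structure, at the cost of a smaller exponent, which we do not know to be optimal.

\begin{theorem}[Sparse graphons]\label{thm:sparse}
Let $p_0,p_1$ be degree-equivalent $D$-sparse graphons. Every $(\eps,\delta)$-LNDP protocol, with any number of rounds, has advantage at most $n^{o(1)}D^3/n^{1/3}$.
\end{theorem}

\begin{corollary}[Triangle counting]\label{cor:tri}
Let $D=n^\alpha$ with $0<\alpha<1/9$. An $(\eps,\delta)$-LNDP protocol with any number of rounds that estimates the triangle count with probability $2/3$ on every graph of maximum degree at most $D$ has additive error $\Omega(nD^2)$.
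\end{corollary}

Up to a constant, this is the error of always answering zero. The same problem has error $O(D^2)$ under central node privacy \cite{KNRS} and $\Ot(\sqrt nD)$ under local edge privacy \cite{CP}.

\subsection{Our Techniques}

\paragraph{Certifying gaps in the degree distribution}
Suppose each node reports its class in \eqref{eq:assort} with noise of magnitude $\sigma$. In one more round, nodes can correlate their own classes with their neighbors' reports. This estimates $\kappa$ with error about $\sigma/D$, so the goal is to make $\sigma$ small.

Rewiring one node can move every other degree by one. If the class is computed by a ramp of width about $D$, as in the blurring technique of \cite{RSWZa}, then $\sigma\approx\sqrt n/D$ suffices. However, only nodes whose degrees lie \emph{on the ramp} contribute to the sensitivity. If there are at most $m$ of them, noise $\sqrt m/D$ suffices. A count taken with this smaller noise certifies that a slightly narrower ramp holds at most about $\sqrt{nm}/D$ nodes, which allows still less noise. Iterating $m\mapsto\sqrt{nm}/D$, once per round, gives the exponents $\alpha_r$. Each step is an instance of propose--test--release \cite{DL}.

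\paragraph{Bounding information with hidden probes}
This algorithm also shows what a lower bound has to overcome. After testing the graph, a protocol may use randomizers that would be far from private on other graphs. Privacy therefore limits a node's sensitivity only near its actual input. To bound all the information in its messages, we need its sensitivity along a whole path from its neighborhood to the empty set.

We obtain this by planting \emph{probes}: a random $\mu$ fraction of the nodes discard a random share of their edges. If the protocol cannot detect the probes, it must protect them too, and this bounds its information by $D^2/\mu$. Conversely, a protocol with information $\Gamma$ cannot detect probes at rate $\mu\ll\Gamma^{-1/2}$. The two statements give the recursion $\Gamma_{r+1}=D^2\sqrt{\Gamma_r}$, whose fixed point $D^4$ holds for any number of rounds.

\paragraph{From little information to indistinguishability}
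For flat graphons, we interpolate between $p_0$ and $p_1$ and write the derivative of the transcript distribution as a martingale. Degree equivalence makes each node's contribution a sum of nearly centered terms, one for each other node. Adaptivity could align these terms, but only to the extent that earlier rounds reveal the types. This yields advantage $D\sqrt{\Gamma_{r-1}/n}$.

For sparse graphons, we use the fact that one neighborhood samples only a $D/n$ fraction of what is known about the other nodes. The posterior of each neighborhood is therefore close to a distribution determined by the degree distribution and the node's own messages.

\subsection{Related Work}

The closest works are \cite{RSWZa,RSWZb}. The splicing argument of \cite{RSWZa} shows that random graphs of degree at most a small multiple of $1/\eps$ are indistinguishable from the empty graph, with a loss that grows with the number of rounds. The base case of our recursion borrows its idea of comparing graphs whose per-node views have the same distribution. The subgraph-counting lower bounds of \cite{RSWZb} concern dense graphs and noninteractive protocols. Our one-round algorithm uses their idea of confining reports to small disjoint blocks.

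Under local \emph{edge} privacy, Chen and Peng \cite{CP} recently separated two rounds from one for subgraph counting. Combining a true neighbor list with noisy reports from an earlier round goes back to \cite{IMC}. Assortativity has been studied under other privacy notions \cite{Assort}.

For tabular data, interaction was shown to help in \cite{KLNRS}, and \cite{JMR} proved a round hierarchy for sequentially interactive protocols using pointer chasing. Fully interactive protocols cannot be analyzed by adding up per-round privacy parameters \cite{JMNR}. Information and Fisher-information bounds for them appear in \cite{DuR,BCO}; those bounds assume independent inputs, whereas here every edge is held by two parties. The last step of our proof of Theorem~\ref{thm:flat} is the max-information argument from adaptive data analysis \cite{DFH}.

\subsection{Open Questions}

For sparse graphons and unlimited interaction, the threshold exponent lies between $1/9$ and $1/6$. Its value is open, as is the analogous statement for random relabelings of two fixed graphs with the same degree sequence. Our lower bounds cover pure LNDP, but our algorithms need $\delta>0$, so the pure thresholds may be larger. Finally, particular problems, such as detecting communities of equal degree, may remain hard above $n^{\alpha_r}$.

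\subsection{Organization}

Section~\ref{sec:model} defines the model, and Section~\ref{sec:alg} gives the algorithm. Section~\ref{sec:structure} develops general properties of private transcripts. Section~\ref{sec:info} proves the information bound, and Section~\ref{sec:lb} derives the impossibility results. The appendices contain standard facts and one deferred proof.

\section{Interactive Local Node Differential Privacy}\label{sec:model}

Graphs have node set $[n]$. Node $i$ has neighborhood $N_i=N_i^G$ and degree $d_i$. We write $G\sim G'$ if $G$ and $G'$ differ only in edges at one node. The graph $G-i$ is $G$ with all edges at $i$ removed. The symbol $\emp$ denotes both the empty set and the empty graph. Logarithms are natural.

\begin{definition}[LNDP \cite{RSWZa}]\label{def:lndp}
An \emph{$r$-round protocol} begins with a public random string. In each round, every node independently broadcasts a message whose distribution is determined by its neighborhood, the public string, and the messages of earlier rounds. The \emph{transcript} $\pi$ consists of the string and all messages; its law on input $G$ is $P_G$. The protocol is \emph{$(\eps,\delta)$-LNDP} if $P_G(A)\le e^\eps P_{G'}(A)+\delta$ for all $G\sim G'$ and all events $A$.
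\end{definition}

This form covers the interactive protocols of \cite{RSWZa}. Nodes that are not queried send a fixed symbol, and the server's coins go into the public string. A node with private state can resample that state given its neighborhood and the transcript. Our lower bounds need privacy only on average over the public string, and our algorithms use no public randomness.

\paragraph{Asymptotic conventions}
We write $\negl$ for a quantity of absolute value at most $n^{-\omega(1)}$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $\negl$. Following \cite{EKY}, we write
\[
X\prec Y\qquad\text{if, for every constant $\gamma>0$, we have $|X|\le n^\gamma Y$ w.o.p.}
\]
Our statements hold for every sequence of protocols, inputs, and node indices. By choosing the worst case for each $n$, they hold uniformly. We may therefore average them and take polynomially many union bounds.

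\section{Algorithmic Tool: Certifying Gaps in the Degree Distribution}\label{sec:alg}

In this section, we estimate the parameter $\kappa$ in \eqref{eq:assort}. Here $\Ot$ hides factors that depend on $r$ and are polynomial in $\log n$, $\log(1/\delta)$, and $1/\eps$.

\begin{theorem}[Estimating assortativity]\label{thm:alg}
Fix $r\ge1$, let $\eps,\delta\in(0,1)$, and let $n$ be sufficiently large. Suppose $\sqrt n\le D\le n$ if $r=1$, and $\log^2n\le D\le\sqrt n$ if $r\ge2$. There is an $r$-round algorithm that is $(\eps,\delta)$-LNDP on all graphs and, on $G(n,p^\kappa)$, returns with probability $1-o(1)$ an estimate satisfying
\[
|\hat\kappa-\kappa|=\Ot\Big(\frac{\sqrt n}{D^{3-2^{2-r}}}+\frac1D\Big).
\]
\end{theorem}

Let $\clip_b$ denote truncation to $[-b,b]$. Set
\[
w=\frac D{10r},\qquad \delta_0=\frac\delta{20r},\qquad c=\frac{2r\sqrt{\log(2/\delta_0)}}{\eps},\qquad f(d)=\clip_1\Big(\frac{d-D/2}w\Big).
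\]
Let $J_0=\mathbb R$. For $1\le k\le r-2$, let $J_k$ be the closed interval of radius $(r-k)w$ around $D/2$, and let $f_k(d)=\max\{0,\,1-2\,\mathrm{dist}(d,J_k)/w\}$. Finally, let $m_0=n$ and
\[
\sigma_k=2c\sqrt{1+m_{k-1}/w^2},\qquad m_k=2\sigma_k\sqrt{2n\log(n/\delta_0)}.
\]

\begin{algorithm}[Estimating $\kappa$ in $r\ge2$ rounds]\label{alg}\leavevmode
\begin{enumerate}
\item In round $k=1,\dots,r-2$, each node $i$ sends $f_k(d_i)+\cN(0,\sigma_k^2)$. The protocol halts if these reports sum to more than $m_k/2$.
\item In round $r-1$, each node $i$ sends $y_i=f(d_i)+\cN(0,\sigma_{r-1}^2)$. Let $\bar y_i=\clip_{\log n}(y_i/\sigma_{r-1})$.
\item In round $r$, each node $i$ sends
\[
z_i=f(d_i)\cdot\clip_{D\log n}\Big(\sum_{j\in N_i}\bar y_j\Big)+\cN\big(0,\ c^2(10r+3)^2n\log^2n\big).
\]
\item The server returns $\hat\kappa=\frac{8\sigma_{r-1}}{nD}\sum_iz_i$.
\end{enumerate}
\end{algorithm}

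\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We first analyze Algorithm~\ref{alg}. Since $n$ is large, $w\ge2$.

\emph{(Privacy.)} Fix $G\sim G'$, and let $n_k$ be the number of nodes whose degree in $G$ lies in $J_k$. The function reported in round $k\le r-1$ is $(2/w)$-Lipschitz and takes values in $[-1,1]$. It is unchanged when a degree outside $J_{k-1}$ moves by one. So the noiseless reports on $G$ and $G'$ have squared distance at most $4+4n_{k-1}/w^2$. If $n_{k-1}\le m_{k-1}$, round $k$ is therefore $(\eps/r,\delta_0)$-indistinguishable on this pair, by Fact~\ref{fact:dp}.

In round $r$, for any earlier messages, the rewired node's value changes by at most $2D\log n\le2\sqrt n\log n$. Every other value changes by at most $(D/w+1)\log n=(10r+1)\log n$. So this round is always $(\eps/r,\delta_0)$-indistinguishable.

If $n_k\le m_k$ for all $k\le r-2$, composition gives $(\eps,r\delta_0)$-indistinguishability. Otherwise, take the least $k$ with $n_k>m_k$. The first $k$ rounds are $(\eps,r\delta_0)$-indistinguishable. On $G$, the noiseless reports in round $k$ sum to more than $m_k$, so the protocol continues with probability at most $\delta_0$. Hence it continues on $G'$ with probability at most $(e+r)\delta_0$. In both cases, the full transcripts are $(\eps,20r\delta_0)$-indistinguishable.

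\emph{(Accuracy.)} Let $a_i$ be the class of node $i$. With probability $1-o(1)$, every $d_i$ is within $D/100$ of $D(4+a_i)/8$. Then $f(d_i)=a_i$ and $f_k(d_i)=0$ for all $i,k$. With probability $1-o(1)$, the protocol does not halt and the truncations at $\log n$ and $D\log n$ have no effect. In that case,
\[
\sum_iz_i=\frac Q{\sigma_{r-1}}+\sum_jg_j\sum_{i\in N_j}a_i+Z,\qquad\text{where } Q=\sum_i\sum_{j\in N_i}a_ia_j,
\]
the $g_j$ are independent standard Gaussians, and $Z$ is the total noise of round $r$. The last two terms are $\Ot(D\sqrt n+n)=\Ot(n)$ with probability $1-o(1)$.

By \eqref{eq:assort}, $\E Q=(n-1)D\kappa/8$. Terms of $Q$ on disjoint pairs are independent, and terms on pairs sharing one node have covariance $O(D^2/n^2)$. So $Q$ has variance $O(nD^2)$. It follows that $|\hat\kappa-\kappa|=\Ot(\sigma_{r-1}/D+1/\sqrt n)$ with probability $1-o(1)$.

Finally, $\sigma_1=\Ot(1+\sqrt n/D)$ and $\sigma_{k+1}^2=\Ot(1+\sqrt n\,\sigma_k/D^2)$. Using $\sqrt n/D^2\le1+n/D^4$, induction gives
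\[
\sigma_k=\Ot\big(1+\sqrt n/D^{2-2^{1-k}}\big).
\]
Taking $k=r-1$ proves the error bound.

\emph{(One round.)} Pair node $2l-1$ with node $2l$. The first sends $\mathbf 1[2l\in N_{2l-1}]f(d_{2l-1})$ and the second sends $f(d_{2l})$, each with Gaussian noise of variance $c^2(8+n/w^2)=\Ot(1)$. Rewiring a node changes two values by at most $2$ and all others by at most $1/w$, so this is private. When $f(d_i)=a_i$ for all $i$, the products of paired reports coincide with $\lfloor n/2\rfloor$ independent variables of mean $D\kappa/(8n)$ and variance $\Ot(1)$. Their average, multiplied by $8n/D$, has error $\Ot(\sqrt n/D)$.
\end{proof}

\section{Structural Properties of LNDP Transcripts}\label{sec:structure}

In the lower-bound proofs, $\eps$ is constant, $\delta=\negl$, and $\log^2n\le D\le\sqrt n$. The last assumption loses nothing: a smaller $D$ can be increased to $\log^2n$, and Theorems~\ref{thm:flat} and~\ref{thm:sparse} are trivial for larger $D$. Implicit constants may depend on $\eps$. Set $C=2e^\eps$.

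List the messages in order as $m_1,\dots,m_T$, and let $\pi_{\le t}$ consist of the public string and the first $t$ messages. At step $t$, node $u_t$ speaks. On neighborhood $S$ it uses a distribution $K_t(\cdot\mid S)$, which is determined by the transcript of \emph{earlier rounds}. We use the notation of discrete messages; in general, read $K_t(m\mid S)$ as a density with respect to $\sum_SK_t(\cdot\mid S)$. We often use privacy in the form
\begin{equation}\label{eq:dp}
\E_G[F]\le e^\eps\,\E_{G'}[F]+\negl\qquad\text{for $G\sim G'$ and $0\le F(\pi)\le n^{O(1)}$.}
\end{equation}

\begin{lemma}[Likelihood ratios]\label{lem:ratio}
Let $G\sim G'$ and $L_t=P_{G'}(\pi_{\le t})/P_G(\pi_{\le t})$. Under both $P_G$ and $P_{G'}$, w.o.p.\ $1/C\le L_t\le C$ for all $t$.
\end{lemma}
\begin{proof}
Let $A$ be the event that some $L_t$ exceeds $C$. Splitting $A$ according to the first such $t$ gives $2e^\eps P_G(A)\le P_{G'}(A)\le e^\eps P_G(A)+\delta$. So $A$ has probability at most $2\delta$ under both laws. Now exchange $G$ and $G'$.
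\end{proof}

We measure how differently a node behaves on two inputs, along a given transcript. Define
\[
\phi_t(S)=\frac{K_t(\cdot\mid S)}{K_t(\cdot\mid\emp)}\in L^2\big(K_t(\cdot\mid\emp)\big),\qquad
\rho_i(S,S')^2=\sum_{t:\,u_t=i}\|\phi_t(S)-\phi_t(S')\|^2 .
\]
For each transcript, $\rho_i$ satisfies the triangle inequality. It does not depend on the messages of the last round. We also define
\[
\ell_{i,t}(S)=\sum_{s\le t:\,u_s=i}\log\phi_s(S)(m_s),\qquad\text{so that}\qquad
\log\frac{P_G(\pi_{\le t})}{P_\emp(\pi_{\le t})}=\sum_i\ell_{i,t}(N_i).
\]
The next lemma, proved in Appendix~\ref{app:reg}, ensures that these quantities are finite.

\begin{lemma}[Regular protocols]\label{lem:reg}
Every protocol as above can be modified, keeping its number of rounds and changing each $P_G$ by $\negl$ in TV distance, so that the following hold for a constant $C_0$ and all inputs and transcripts:
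\begin{enumerate}
\item[(R1)] $K_t(m\mid S)\le C_0K_t(m\mid S')$;
\item[(R2)] $\rho_i(S,\emp)^2\le2\log^2n$.
\end{enumerate}
\end{lemma}

The modified protocol is still $(\eps,\negl)$-LNDP, so we assume (R1) and (R2) from now on. Neither property, and no bound below, depends on the length $T$.

\begin{lemma}[Effect of rewiring one node]\label{lem:rewire}
Let $G\sim G'$ have neighborhoods $N_i$ and $N_i'$. Let $L_t$ be as in Lemma~\ref{lem:ratio}, and let $R_t=L_t/L_{t-1}$. The following hold under $P_G$.
\begin{enumerate}
\item[(a)] W.o.p., $\sum_i\rho_i(N_i,N_i')^2\le\log^2n$. This part uses only (R1).
\item[(b)] $\max_t\sum_i\big(\ell_{i,t}(N_i')-\ell_{i,t}(N_i)\big)^2\prec1$.
\item[(c)] The martingale sum $M^{G'}=\sum_t\min\{L_{t-1},C\}(R_t-1)$ has second moment $n^{O(1)}$, and every event $A$ satisfies
$P_{G'}(A)-P_G(A)=\E_G[\mathbf 1_AM^{G'}]+\negl$.
\end{enumerate}
\end{lemma}
\begin{proof}
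Let $e_t=\|\phi_t(N'_{u_t})-\phi_t(N_{u_t})\|^2$, and let $\E_{t-1}$ denote expectation given $\pi_{\le t-1}$. By (R1), $1/C_0\le R_t\le C_0$ and
\[
\E_{t-1}R_t=1,\qquad \E_{t-1}(R_t-1)^2\le C_0e_t,\qquad
\E_{t-1}\sqrt{R_t}=1-\tfrac12\E_{t-1}(\sqrt{R_t}-1)^2\le1-\frac{e_t}{8C_0}.
\]

\emph{Item (a).} The process $\sqrt{L_t}\exp\big(\sum_{s\le t}e_s/(8C_0)\big)$ is a nonnegative supermartingale starting at $1$. By Markov's inequality, the event that $L_T\ge1/C$ and $\sum_te_t>\log^2n$ has probability $\negl$. Now apply Lemma~\ref{lem:ratio}.

\emph{Item (b).} At step $t$, coordinate $u_t$ of the vector $(\ell_{i,t}(N_i')-\ell_{i,t}(N_i))_i$ changes by $\log R_t$. This increment is bounded, and its conditional mean and second moment are $O(e_t)$. By (a), the total drift has norm $O(\log^2n)$ w.o.p. By Fact~\ref{fact:pin}(i), the martingale part has maximum norm $\prec1$.

\emph{Item (c).} The second moment is at most $C^2C_0\E\sum_te_t=n^{O(1)}$ by (R2). We have $P_{G'}(A)-P_G(A)=\E_G[\mathbf 1_A(L_T-1)]$, and $L_T-1=M^{G'}$ outside the event $B$ that some $L_t$ exceeds $C$. Both $P_G(B)$ and $\E_G[L_T\mathbf 1_B]=P_{G'}(B)$ are negligible. So is $\E_G[|M^{G'}|\mathbf 1_B]$, by Cauchy--Schwarz.
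\end{proof}

For $i\ne j$, define the \emph{sensitivity} of node $i$ to node $j$ at input $S$ by
\[
s_{ij}(S)=\rho_i\big(S\setminus\{j\},\,S\cup\{j\}\big)^2 .
\]
Sums over one index of such a pair always omit the other. Applying Lemma~\ref{lem:rewire}(a) to the graph obtained by toggling all pairs at $j$, we get, for every $G$ and $j$,
\begin{equation}\label{eq:column}
\sum_is_{ij}(N_i)\le\log^2n\qquad\text{w.o.p.\ under }P_G.
\end{equation}

\section{Bounding the Information in a Transcript}\label{sec:info}

In this section, we show that a transcript carries little information about a sparse random graph. We work with a class of random graphs that is preserved by planting probes and by revealing a few neighborhoods.

\begin{definition}[Sparse model]
A \emph{node model} consists of independent random variables $\xi_1,\dots,\xi_n$ and a graph in which the presence of each edge $ij$ is a function of $(\xi_i,\xi_j)$. It has \emph{load} at most $\Delta$ if there are numbers $q_j$ with $\sum_jq_j\le\Delta$ such that $\Pr_{\xi_j}[ij\text{ is an edge}]\le q_j$ for every $i\neq j$ and every value of $\xi_i$. A \emph{sparse model} is a node model with load $O(D)$.
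\end{definition}

If $p$ is $D$-sparse, then $G(n,p)$ has load at most $D$. Indeed, let $\xi_i$ contain $x_i$ and independent uniform variables $U_{ij}$, and join $i$ and $j$ when $(U_{ij}+U_{ji})\bmod1<p(x_i,x_j)$. In any node model, the edges at $i$ are independent given $\xi_i$. Hence load at most $cD$, for a constant $c\ge1$, implies maximum degree at most $3cD$ w.o.p.

Let $\Gamma_r=D^{4-2^{2-r}}$. Thus $\Gamma_0=1$, $\Gamma_{r+1}=D^2\sqrt{\Gamma_r}$, and $\Gamma_\infty=D^4$.

\begin{theorem}[Information bound]\label{thm:info}
Let $0\le r\le\infty$, and run an $r$-round protocol on a graph $G$ from a sparse model. Then
\[
\Psi:=\sum_i\rho_i(N_i,\emp)^2\prec\Gamma_r
\qquad\text{and}\qquad
Y:=\max_{0\le t\le T}\log\frac{P_G(\pi_{\le t})}{P_\emp(\pi_{\le t})}\prec\Gamma_r .
\]
Moreover, $\E Y^2=n^{O(1)}$.
\end{theorem}

We bound $\Psi$ by removing neighbors one at a time. For a set $N$, let $\thin(N)$ be the random subset obtained by drawing $\theta$ uniformly from $[0,1]$ and keeping each element independently with probability $\theta$. Define
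\[
X_{ij}=\E_{S\sim\thin(N_i)}\,s_{ij}(S).
\]
This is a function of the transcript and $N_i\setminus\{j\}$.

Order $N_i$ by independent uniform marks. The predecessors of $j$ are distributed as $\thin(N_i\setminus\{j\})$, and $\thin(N_i)$ can be realized as a prefix of this order. The triangle inequality and Cauchy--Schwarz along the chain of prefixes give
\begin{equation}\label{eq:path}
\max\Big\{\rho_i(N_i,\emp)^2,\ \E_{S\sim\thin(N_i)}\rho_i(N_i,S)^2\Big\}\le d_i\sum_{j\in N_i}X_{ij}.
\end{equation}
Call $\Gamma\ge D^2$ \emph{admissible} for a protocol if $\sum_i\sum_{j\in N_i}X_{ij}\prec\Gamma/D$ in every sparse model. Our goal is to show that $\Gamma_r$ is admissible.

\subsection{From Sensitivities to Sums over Edges}

The first lemma says that a protocol cannot concentrate its sensitivity on the pairs that happen to be edges.

\begin{lemma}\label{lem:edges}
For $i\ne j$, let $F_{ij}\in[0,n]$ be a function of the transcript and $N_i\setminus\{j\}$, and let $B\ge1$. Suppose that $\sum_iF_{ij}\prec B$ for every $j$ in every sparse model. Then $Z:=\sum_i\sum_{j\in N_i}F_{ij}\prec DB$ in every sparse model.
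\end{lemma}
\begin{proof}
Fix $\gamma>0$, and let $g\in[0,1]$ be a function of the transcript. Let $\E^{-j}$ denote expectation when $G$ is drawn as before but the protocol is run on $G-j$. In that experiment, $\xi_j$ is independent of the transcript and the other $\xi_i$, which together determine $g$ and $(F_{ij})_i$. Using \eqref{eq:dp} twice,
\begin{align*}
\E\Big[g\sum_{i\in N_j}F_{ij}\Big]
&\le e^\eps\,\E^{-j}\Big[g\sum_{i\in N_j}F_{ij}\Big]+\negl\\
&\le e^\eps q_j\,\E^{-j}\Big[g\sum_iF_{ij}\Big]+\negl
\ \le\ e^{2\eps}q_j\,\E\Big[g\sum_iF_{ij}\Big]+\negl .
\end{align*}
Summing over $j$ and using the hypothesis, we obtain in every sparse model
\begin{equation}\label{eq:weighted}
\E[gZ]\le n^\gamma DB\,\E[g]+\negl .
\end{equation}

We now use \eqref{eq:weighted} to bound moments. Fix a model of load at most $cD$ and a constant $k\ge1$. Put $Z_i=\mathbf 1[d_i\le3cD]\sum_{j\in N_i}F_{ij}$ and $\widetilde Z=\sum_iZ_i$. Then $\widetilde Z\le Z$, with equality w.o.p.

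Fix nodes $i_1,\dots,i_k$, and condition on their variables $\xi_{i_l}$ and their neighborhoods. We may assume that these neighborhoods have size at most $3cD$, since otherwise $Z_{i_1}\cdots Z_{i_k}=0$. The conditioning imposes a separate constraint on each remaining $\xi_j$, so the result is again a node model.

This model is sparse. For the at most $k(1+3cD)$ nodes equal or adjacent to some $i_l$, replace $q_j$ by $1$. For any other node $j$, the constraint has probability at least $1-kq_j$. So we can replace $q_j$ by $2kq_j$: if $kq_j\le1/2$, probabilities at most double, and otherwise $2kq_j>1$.

In the conditioned model, $g=n^{-2k}Z_{i_1}\cdots Z_{i_k}$ is a function of the transcript alone. Apply \eqref{eq:weighted}, average over the conditioning, and sum over $i_1,\dots,i_k$. This gives
\[
\E\widetilde Z^{k+1}\le n^\gamma DB\,\E\widetilde Z^k+\negl .
\]
The same holds for $k=0$, by taking $g=1$. Hence $\E\widetilde Z^k\le2(n^\gamma DB)^k$ for every constant $k$ and large $n$. Markov's inequality completes the proof.
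\end{proof}

Taking $F_{ij}=s_{ij}(N_i)$ and using \eqref{eq:column}, we get, in every sparse model,
\begin{equation}\label{eq:actual}
\sum_i\sum_{j\in N_i}s_{ij}(N_i)\prec D .
\end{equation}

\subsection{Hidden Probes}

Given a graph $G$, define a process $(G_s)_{s\ge0}$ with $G_0=G$. Every node has an independent Poisson clock of rate $1$. When the clock of $i$ rings, $i$ draws a uniform $\theta\in[0,1]$ and marks each pair at $i$ independently with probability $1-\theta$. The graph $G_s$ consists of the edges of $G$ that are unmarked at time $s$. The nodes whose clocks have rung are the \emph{probes}.

Each ring replaces the current neighborhood $N_i$ by a sample from $\thin(N_i)$. If $G$ comes from a sparse model, so does $G_s$, because we can append the clock and marks of $i$ to $\xi_i$.

We first show that probes force low sensitivity along the paths in \eqref{eq:path}.

\begin{lemma}[Probes must be protected]\label{lem:protect}
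Fix $G$ and $\mu>0$ with $\mu(1+\max_id_i)\le1$. Run the protocol on $G_\mu$, and compute $X_{ij}$ from this transcript and the neighborhoods in $G$. Then $\sum_iX_{ij}\prec1/\mu$ for every $j$.
\end{lemma}
\begin{proof}
Let $g\in[0,1]$ be a function of the transcript, and fix $i\ne j$. Let $H$ be defined like $G_\mu$, but ignoring the clocks of the nodes in $N_i^G\cup\{i\}$. The number $J$ of rings of those clocks is independent of $H$ and is Poisson with mean at most $1$. The graphs $G_\mu$ and $H$ differ by at most $J$ rewirings. Group privacy (Fact~\ref{fact:dp}) and $\E[(1+J)e^{\eps J}]=O(1)$ give
\[
\E[gX_{ij}]\le O(1)\cdot\E_H[gX_{ij}]+\negl,
\]
where $\E_H$ averages over $H$ and a transcript drawn from $P_H$.

With probability at least $\mu/e$, the clock of $i$ rings exactly once and no clock in $N_i^G$ rings. On this event, $G_\mu\sim H$, and $N_i^{G_\mu}$ is a sample from $\thin(N_i^G)$ independent of $H$. Applying \eqref{eq:dp} for each value of this sample gives
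\[
\E\big[g\,s_{ij}(N_i^{G_\mu})\big]\ge\mu e^{-1-\eps}\,\E_H[gX_{ij}]-\negl .
\]
Combine the two displays, sum over $i$, and apply \eqref{eq:column} to $G_\mu$. For a constant $c_1>0$, we get
\[
c_1\mu\,\E\Big[g\sum_iX_{ij}\Big]\le\log^2n\cdot\E[g]+\negl .
\]
Let $g$ be the indicator that $c_1\mu\sum_iX_{ij}>2\log^2n$. Then $\E[g]=\negl$.
\end{proof}

Next we show that a protocol with little information cannot notice a few probes.

\begin{lemma}[Probes are hidden]\label{lem:hide}
Let $\Gamma$ be admissible, fix $\gamma>0$, and let $\mu=n^{-\gamma}/\sqrt\Gamma$. Draw $G$ from a sparse model. If an event determined by $(G,\pi)$ has negligible probability when $\pi\sim P_{G_\mu}$, then it has negligible probability when $\pi\sim P_G$.
\end{lemma}
\begin{proof}
Let $a(s)$ be the probability of the event $A$ when $\pi\sim P_{G_s}$. Fix $s$. In this proof, $N_i$ and $d_i$ refer to $G_s$, and $G_s^{i\to S}$ is $G_s$ with the neighborhood of $i$ replaced by $S$. The forward equation for the finite Markov chain $(G_s)$, together with Lemma~\ref{lem:rewire}(c), gives
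\[
a'(s)=\E[\mathbf 1_AW]+\negl,\qquad\text{where } W=\sum_i\E_{S\sim\thin(N_i)}M^{G_s^{i\to S}} .
\]
Given $G_s$, the variable $W$ is a martingale sum. At a step of node $v$, only the terms with $i=v$ or $i\in N_v$ can change. In the latter terms, the input of $v$ is either unchanged or equal to $N_v\setminus\{i\}$. The increments are therefore $O(1+\max_vd_v)$. By Cauchy--Schwarz, the sum of their conditional variances satisfies
\[
\langle W\rangle\le O(1)\sum_v\Big(\E_{S\sim\thin(N_v)}\rho_v(N_v,S)^2+d_v\sum_{i\in N_v}s_{vi}(N_v)\Big)\prec\Gamma+D^2 .
\]
The last step applies \eqref{eq:path}, admissibility, and \eqref{eq:actual} to the sparse model $G_s$.

Since $\Gamma\ge D^2$, Fact~\ref{fact:pin}(i) yields $W\prec\sqrt\Gamma$. Also $\E W^2=n^{O(1)}$. Hence $a'(s)\ge-n^\gamma\sqrt\Gamma\,a(s)-\negl$, uniformly in $s$. Integrating over $[0,\mu]$ gives $a(0)\le e\cdot a(\mu)+\negl$.
\end{proof}

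\subsection{Proof of the Information Bound}

\begin{proof}[Proof of Theorem~\ref{thm:info}]
For $r=0$, we have $\Psi=Y=0$. For $r\ge1$, we first show that $\Gamma_r$ is admissible.

\emph{One round.} Here the functions $s_{ij}$ depend only on the public string, whose law does not depend on the graph. Fix $G$, draw one uniform $\theta$, and let $H$ keep each edge of $G$ independently with probability $\theta$. Each $N_i^H$ has law $\thin(N_i^G)$, so $\sum_iX_{ij}$ is the average over $H$ of $\sum_is_{ij}(N_i^H)$. By \eqref{eq:column} and Fact~\ref{fact:doob}, $\sum_iX_{ij}\prec1$. Lemma~\ref{lem:edges} shows that $\Gamma_1=D^2$ is admissible.

\emph{The recursion.} Suppose $\Gamma$ is admissible for the protocol, or for the protocol with its last round removed. We claim that $D^2\sqrt\Gamma$ is admissible for the full protocol.

Draw $G$ from a sparse model, fix $\gamma>0$, and let $\mu=n^{-\gamma}/\sqrt\Gamma\le n^{-\gamma}/D$. W.o.p., $G$ satisfies the hypothesis of Lemma~\ref{lem:protect}. So the event $\sum_iX_{ij}>n^\gamma/\mu$ has negligible probability when the full protocol runs on $G_\mu$. This event does not depend on the messages of the last round. Thus, in either case, Lemma~\ref{lem:hide} shows that it has negligible probability on $G$. Since $\gamma$ is arbitrary, $\sum_iX_{ij}\prec\sqrt\Gamma$. Lemma~\ref{lem:edges} now proves the claim. By induction, $\Gamma_r$ is admissible for every finite $r$.

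\emph{Unlimited rounds.} By (R2), $nD^2$ is admissible for every protocol. Applying the claim $k$ times to the same protocol shows that $D^4n^{2^{-k}}$ is admissible. This holds for every constant $k$, so $D^4$ is admissible by the definition of $\prec$.

\emph{Conclusion.} By \eqref{eq:path}, $\Psi\prec\Gamma_r$. Under $P_G$, the conditional mean of $\phi_t(N_{u_t})(m_t)$ is $1+\|\phi_t(N_{u_t})-1\|^2$. Therefore
\[
\frac{P_G(\pi_{\le t})}{P_\emp(\pi_{\le t})}\exp\Big(-\sum_{s\le t}\|\phi_s(N_{u_s})-1\|^2\Big)
\]
is a nonnegative supermartingale starting at $1$. The maximal inequality gives $\Pr[Y>\Psi+u]\le e^{-u}$ for all $u>0$. Together with (R2), this proves both statements about $Y$.
\end{proof}

\section{Indistinguishability of Degree-Equivalent Graphons}\label{sec:lb}

\subsection{Flat Graphons}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
By degree equivalence, we can couple uniform variables $x^0,x^1$ so that $\bar p_0(x^0)=\bar p_1(x^1)$. Use the pair $(x^0,x^1)$ as a node's type. Both graphons are now defined on one type space, and $\dot p=p_1-p_0$ satisfies
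\begin{equation}\label{eq:center}
|\dot p|\le D/n\qquad\text{and}\qquad\E_z\,\dot p(x,z)=0\ \text{ for almost every }x .
\end{equation}
Let $p_\lambda=(1-\lambda)p_0+\lambda p_1$ and $G\sim G(n,p_\lambda)$. For a transcript event $A$, differentiating the edge probabilities and using Lemma~\ref{lem:rewire}(c) gives
\[
\frac d{d\lambda}\Pr[A]=\E\sum_{i<j}\dot p(x_i,x_j)\big(P_{G\cup\{ij\}}(A)-P_{G\setminus\{ij\}}(A)\big)=\E[\mathbf 1_AW]+\negl .
\]
Here $W=\sum_{i<j}\pm\dot p(x_i,x_j)M^{G\oplus ij}$, where $G\oplus ij$ toggles the pair $ij$ and the sign is positive when $ij$ is not an edge of $G$. Given the types and the graph, $W$ is a martingale sum, and $\langle W\rangle=n^{O(1)}$ always. We will show that
\begin{equation}\label{eq:goal}
\langle W\rangle\prec D^2\Gamma_{r-1}/n ,
\end{equation}
where $\infty-1=\infty$. Since $\E W^2=\E\langle W\rangle$, integrating over $\lambda$ then bounds the advantage by $n^{o(1)}D\sqrt{\Gamma_{r-1}/n}$, which is the claimed bound.

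\emph{Step 1: Isolating each node's own messages.} For a step $t$ of node $i$, let $v_{ij,t}=\phi_t(N_i\cup\{j\})-\phi_t(N_i\setminus\{j\})$. For all $t$, let $\ell_{ij,t}=\ell_{i,t}(N_i\triangle\{j\})-\ell_{i,t}(N_i)$. Also let $\chi(u)=\min\{e^u,C\}$ and $V_i=\sum_js_{ij}(N_i)$. By \eqref{eq:column}, $\sum_iV_i\prec n$.

The sum $M^{G\oplus ij}$ changes only when $i$ or $j$ speaks, so (R1) gives
\[
\langle W\rangle\le C_0\sum_i\sum_{t:\,u_t=i}\Big\|\sum_j\dot p(x_i,x_j)\,\chi(\ell_{ij,t-1}+\ell_{ji,t-1})\,v_{ij,t}\Big\|^2 .
\]
The function $\chi$ is $C$-Lipschitz. Lemma~\ref{lem:rewire}(b), applied with all pairs at $i$ toggled, gives $\max_t\sum_j\ell_{ji,t}^2\prec1$. By Cauchy--Schwarz, dropping $\ell_{ji,t-1}$ therefore introduces errors of total squared norm $\prec(D/n)^2\sum_iV_i\prec D^2/n$. Hence
\begin{equation}\label{eq:f}
\langle W\rangle\prec\frac{D^2}n+\sum_i\Big\|\sum_j\dot p(x_i,x_j)f_{ij}\Big\|^2,
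\qquad\text{where } f_{ij}=\big(\chi(\ell_{ij,t-1})\,v_{ij,t}\big)_{t:\,u_t=i}.
\end{equation}
The vector $f_{ij}$ lies in the direct sum of the corresponding $L^2$ spaces, and $\|f_{ij}\|^2\le C^2s_{ij}(N_i)$. Let $\pi'$ be the transcript without its last round. Since node $i$ speaks once per round, $f_{ij}$ and $V_i$ are functions of $(\pi',N_i)$ alone.

\emph{Step 2: The conditional means.} Given $(x_i,N_i)$, and without conditioning on the transcript, the other types are independent. Write $\dot p(x_i,x_j)=b_{ij}+\zeta_{ij}$, where $b_{ij}=\E[\dot p(x_i,x_j)\mid x_i,N_i]$. For $j\in N_i$, we have $|b_{ij}|\le D/n$. For $j\notin N_i$, \eqref{eq:center} gives
\[
|b_{ij}|=\frac{|\E_z\,\dot p(x_i,z)p_\lambda(x_i,z)|}{1-\E_z\,p_\lambda(x_i,z)}\le\frac{2D^2}{n^2}.
\]
By Cauchy--Schwarz and \eqref{eq:actual},
\[
\sum_i\Big\|\sum_jb_{ij}f_{ij}\Big\|^2\le O(1)\sum_i\Big(\frac{D^2}{n^2}\,d_i\sum_{j\in N_i}s_{ij}(N_i)+\frac{D^4}{n^3}V_i\Big)\prec\frac{D^4}{n^2}\le\frac{D^2}n .
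\]

\emph{Step 3: The fluctuations.} Fix $\gamma>0$, let $I=n^\gamma\Gamma_{r-1}$, and let $B_i$ be the event
\[
\Big\|\sum_j\zeta_{ij}f_{ij}\Big\|^2>16C^2(D/n)^2\,V_i\,I .
\]
Suppose first that $\pi'$ is drawn from $P_\emp$, independently of the types and the graph. Given $(\pi',x_i,N_i)$, the vectors $f_{ij}$ are fixed, while the $\zeta_{ij}$ are independent, centered, and at most $2D/n$ in absolute value. By Fact~\ref{fact:pin}(ii), $B_i$ has probability at most $2e^{-2I}$.

The true joint law has density $P_G(\pi')/P_\emp(\pi')$ with respect to this one. By Theorem~\ref{thm:info}, applied to the protocol without its last round, the density is at most $e^I$ w.o.p.\ under the true law. So the true probability of $B_i$ is at most $2e^{-I}+\negl=\negl$. Summing over $i$ gives
\[
\sum_i\Big\|\sum_j\zeta_{ij}f_{ij}\Big\|^2\prec D^2\Gamma_{r-1}/n.
\]
With \eqref{eq:f} and Step~2, this proves \eqref{eq:goal}.
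\end{proof}

\subsection{Sparse Graphons}

Without flatness, the coefficients $\dot p(x_i,x_j)$ can be of constant size, and the preceding argument fails. We instead compare the posterior distributions of the speaker's neighborhood.

Let $p$ be $D$-sparse, and let $\lambda_i$ be the law of $N_i$ in $G(n,p)$. Given $x_i$ alone, every other node belongs to $N_i$ independently with probability $\bar p(x_i)$. So degree-equivalent graphons have the same $\lambda_i$.

Let $\psi(u)$ be $e^{u/2}$ truncated to $[C^{-1/2},C^{1/2}]$. Define a probability distribution by
\[
\nu_{i,t}(S)\ \propto\ \lambda_i(S)\,\psi(\ell_{i,t}(S))^2 .
\]
It depends on $p$ only through $\lambda_i$. Let $\mu_{i,t}$ be the true conditional law of $N_i$ given $\pi_{\le t}$. Write $H^2(\mu,\nu)=\sum_S\big(\sqrt{\mu(S)}-\sqrt{\nu(S)}\big)^2$, and recall that $H^2\le\KL$.

\begin{lemma}[Posterior of a neighborhood]\label{lem:post}
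For every $i$ and any number of rounds, $\max_tH^2(\mu_{i,t},\nu_{i,t})\prec D^5/n$.
\end{lemma}

To prove Lemma~\ref{lem:post}, we use the following contraction inequality.

\begin{lemma}\label{lem:contract}
Suppose the types $(x_j)_{j\ne i}$ have an arbitrary joint law $Q$, the type $x_i$ is uniform and independent of them, and $N_i$ is sampled using $p$. Let $\mu'$ be the law of $N_i$, and let $U$ be uniform on $[0,1]^{n-1}$. Then $\KL(\mu'\|\lambda_i)\le\frac{5D}n\KL(Q\|U)$.
\end{lemma}
\begin{proof}
Assume the right side is finite. Let $h_j$ be the conditional density of $x_j$ under $Q$, given the preceding types. Put $a_j=\int p(x_i,z)h_j(z)\,dz$ and $b=\bar p(x_i)\le1/2$. Conditioning on $x_i$ and using the chain rule and convexity,
\[
\KL(\mu'\|\lambda_i)\le\sum_j\E\,\KL\big(\mathrm{Bern}(a_j)\,\|\,\mathrm{Bern}(b)\big).
\]
Let $\Phi(u)=u\log u-u+1$. The divergence on the right equals $b\,\Phi(a_j/b)+(1-b)\Phi\big(\frac{1-a_j}{1-b}\big)$, and is zero if $b=0$. The first term is at least $(a_j-b)^2/2$. The second is at most $2(a_j-b)^2$, because $\Phi(u)\le(u-1)^2$. By Jensen's inequality, the divergence is therefore at most
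\[
5b\,\Phi(a_j/b)\le5\int p(x_i,z)\,\Phi(h_j(z))\,dz .
\]
Averaging over $x_i$ bounds this by $\frac{5D}n\int\Phi(h_j)$. Finally, $\sum_j\E\int\Phi(h_j)=\KL(Q\|U)$ by the chain rule.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:post}]
Let $P'$ be the joint law of the types, the graph $G$, and a transcript generated on $G-i$. Let $\E'_t$ denote expectation under $P'$ given $\pi_{\le t}$. By \eqref{eq:dp}, an event is negligible under $P'$ exactly when it is negligible under the true law. So we may work under $P'$.

\emph{Step 1: The posterior when $i$ is isolated.} Let $\mu'_t$ and $Q_t$ be the laws of $N_i$ and $(x_j)_{j\ne i}$ under $P'$, given $\pi_{\le t}$. The transcript does not involve $x_i$ or the edges at $i$, so Lemma~\ref{lem:contract} applies to them. By data processing and Bayes' rule,
\[
\KL(Q_t\|U)\le\E'_t\log\frac{P_{G-i}(\pi_{\le t})}{P'(\pi_{\le t})}\le\E'_t[Y]+\log\frac{P_\emp(\pi_{\le t})}{P'(\pi_{\le t})},
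\]
where $Y$ is the variable of Theorem~\ref{thm:info} for the sparse model $G-i$. By Fact~\ref{fact:doob}, $\max_t\E'_t[Y]\prec D^4$. The last ratio is a nonnegative martingale of mean $1$, so w.o.p.\ its logarithm never exceeds $\log^2n$. Therefore
\begin{equation}\label{eq:iso}
\max_tH^2(\mu'_t,\lambda_i)\prec D^5/n .
\end{equation}

\emph{Step 2: Restoring the edges at $i$.} For $j\ne i$, let $c_{j,t}=\ell_{j,t}(N_j\cup\{i\})-\ell_{j,t}(N_j\setminus\{i\})$. Then
\[
L_t:=\frac{P_G(\pi_{\le t})}{P_{G-i}(\pi_{\le t})}=\exp\Big(\ell_{i,t}(N_i)+\sum_{j\in N_i}c_{j,t}\Big).
\]
Fix $\gamma>0$. Let $B_t$ be the event that $d_i>3D$, or that some $s\le t$ has $L_s\notin[1/C,C]$ or $\sum_jc_{j,s}^2>n^\gamma$. The event $B_T$ is negligible. This follows from Lemma~\ref{lem:ratio}, and from Lemma~\ref{lem:rewire}(b) applied to $G-i$ and the graph obtained from it by joining $i$ to all nodes.

The function $\psi$ is $\sqrt C$-Lipschitz, and outside $B_t$ we have $\sqrt{L_t}=\psi(\log L_t)$. So, outside $B_t$,
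\[
\big(\sqrt{L_t}-\psi(\ell_{i,t}(N_i))\big)^2\le3CD\sum_{j\in N_i}c_{j,t}^2\cdot\mathbf 1\Big[\sum_jc_{j,t}^2\le n^\gamma\Big].
\]
Under $P'$, condition on the transcript, the graph $G-i$, and the types other than $x_i$. This fixes all $c_{j,t}$, and each $j$ belongs to $N_i$ with probability $\bar p(x_j)\le D/n$. On $B_t$, the left side is at most $L_t+C$. Since $L_t$ is a martingale given the graph, we conclude that
\[
\E'_t\big(\sqrt{L_t}-\psi(\ell_{i,t}(N_i))\big)^2\le3CD^2n^{\gamma-1}+\E'_t\big[(L_T+C)\mathbf 1_{B_T}\big].
\]
The last term is a nonnegative martingale with negligible mean. Hence
\begin{equation}\label{eq:restore}
\max_t\E'_t\big(\sqrt{L_t}-\psi(\ell_{i,t}(N_i))\big)^2\prec D^2/n .
\end{equation}

\emph{Step 3: Normalizing.} Consider the vectors indexed by $S$ with entries
\[
y(S)=\sqrt{\E'_t[L_t\mathbf 1_{N_i=S}]},\qquad z(S)=\sqrt{\lambda_i(S)}\,\psi(\ell_{i,t}(S)).
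\]
By Bayes' rule, $y/\|y\|=\sqrt{\mu_{i,t}}$, and by definition, $z/\|z\|=\sqrt{\nu_{i,t}}$. The squared distance from $y$ to the vector $\sqrt{\mu'_t(S)}\,\psi(\ell_{i,t}(S))$ is at most the expectation in \eqref{eq:restore}. The squared distance from that vector to $z$ is at most $CH^2(\mu'_t,\lambda_i)$. Since $\|z\|\ge C^{-1/2}$, normalization increases $\|y-z\|$ by a factor of at most $2\sqrt C$. The lemma follows from \eqref{eq:iso} and \eqref{eq:restore}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
For $b\in\{0,1\}$, let $\mu^b_t$ be the posterior of $N_{u_t}$ given $\pi_{\le t-1}$ under $G(n,p_b)$. Let $\nu_t=\nu_{u_t,t-1}$, which is the same in both models. Define
\[
a^b_t=\E_{S\sim\mu^b_t}\|\phi_t(S)-1\|^2 .
\]
All of these are functions of $\pi_{\le t-1}$. Fix $\gamma>0$. Under model $b$, Theorem~\ref{thm:info} gives $\E\sum_ta_t^b=\E\Psi\le n^\gamma D^4$.

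Given $\pi_{\le t-1}$, the next message has law $\E_{S\sim\mu_t^b}K_t(\cdot\mid S)$ in model $b$. By $\KL\le\chi^2$, (R1), and Cauchy--Schwarz, the KL divergence between these two laws is at most
\begin{equation}\label{eq:step}
C_0\Big\|\sum_S\big(\mu_t^0(S)-\mu_t^1(S)\big)(\phi_t(S)-1)\Big\|^2\le2C_0\,H^2(\mu^0_t,\mu^1_t)\,(a_t^0+a_t^1).
\end{equation}

Let $\beta=D^3/n^{1/3}$, $\eta=n^\gamma D^5/n$, and $B=n^\gamma D^4/\beta$. Call $\pi_{\le t-1}$ \emph{$b$-bad} if $H^2(\mu_t^b,\nu_t)>\eta$ or $\sum_{s\le t}a_s^b>B$. By Lemma~\ref{lem:post} and Markov's inequality, model $b$ reaches a $b$-bad prefix with probability at most $\beta+\negl$.

Stop the protocol at the first prefix that is $0$-bad or $1$-bad. By \eqref{eq:step} and the chain rule, the stopped transcripts have KL divergence $O(\eta B)=O(n^{2\gamma}\beta^2)$. By Pinsker's inequality, their TV distance is some $\tau=O(n^\gamma\beta)$. Thus either model stops at a bad prefix with probability at most $2\beta+\tau+\negl$. The full transcripts therefore have TV distance $O(n^\gamma\beta)$. Since $\gamma$ is arbitrary, the theorem follows.
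\end{proof}

\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:hier}]
\emph{Item (a).} The degree-equivalent case is Theorem~\ref{thm:flat}. Otherwise, some $1$-Lipschitz function $h:[0,1]\to[0,1]$ has $\E h(\overline W_0(x))\ne\E h(\overline W_1(x))$. Let node $i$ report $h(\min\{d_i/D,1\})$ through the Gaussian mechanism, as in the framework of \cite{RSWZa}. The squared sensitivity is at most $1+n/D^2$, so the average report has noise $\Ot(1/\sqrt n+1/D)=o(1)$. With probability $1-o(1)$, every $d_i/D$ is within $o(1)$ of $\overline W_b(x_i)$. The average thus converges in probability to $\E h(\overline W_b(x))$.

\emph{Item (b).} If $\alpha>1/2$, use Theorem~\ref{thm:alg} with one round. Otherwise, use it with a finite number $r'\le r$ of rounds such that $\alpha_{r'}<\alpha$. The error is $o(1)$, so the sign of $\hat\kappa$ identifies the model.
\end{proof}

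\begin{proof}[Proof of Corollary~\ref{cor:tri}]
Let $k=\lceil2n/D\rceil$, and split $[0,1]$ into $k$ equal intervals. Let $p_0=1/k$ everywhere, and let $p_1(x,y)$ indicate that $x$ and $y$ lie in the same interval. These graphons are $D$-sparse and degree-equivalent. With probability $1-o(1)$, both graphs have maximum degree at most $D$. The first has $O(D^3)=o(nD^2)$ triangles in expectation. The second is, with probability $1-o(1)$, a union of $k$ cliques of size $(1+o(1))D/2$, and so has $\Theta(nD^2)$ triangles. Error below a small constant times $nD^2$ would give advantage at least $1/3-o(1)$, contradicting Theorem~\ref{thm:sparse}.
\end{proof}

\begin{thebibliography}{RSWZ26b}\small
\bibitem[arX25]{Assort} Differential privacy for network assortativity. arXiv:2505.03639, 2025.
\bibitem[BC\"O20]{BCO} L.~P. Barnes, W.-N. Chen, and A.~\"Ozg\"ur. Fisher information under local differential privacy. arXiv:2005.10783, 2020.
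\bibitem[BCS15]{BCS} C.~Borgs, J.~Chayes, and A.~Smith. Private graphon estimation for sparse graphs. \emph{NeurIPS}, 2015.
\bibitem[BNS19]{BNS} M.~Bun, J.~Nelson, and U.~Stemmer. Heavy hitters and the structure of local privacy. \emph{ACM Trans. Algorithms}, 2019.
\bibitem[CP26]{CP} X.~Chen and P.~Peng. The power of interaction in locally edge-private subgraph counting. arXiv:2611.05038, 2026.
\bibitem[DFH+15]{DFH} C.~Dwork, V.~Feldman, M.~Hardt, T.~Pitassi, O.~Reingold, and A.~Roth. Generalization in adaptive data analysis and holdout reuse. \emph{NeurIPS}, 2015.
\bibitem[DL09]{DL} C.~Dwork and J.~Lei. Differential privacy and robust statistics. \emph{STOC}, 2009.
\bibitem[DR14]{DR} C.~Dwork and A.~Roth. \emph{The Algorithmic Foundations of Differential Privacy}. 2014.
\bibitem[DR19]{DuR} J.~Duchi and R.~Rogers. Lower bounds for locally private estimation via communication complexity. \emph{COLT}, 2019.
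\bibitem[EKY13]{EKY} L.~Erd\H{o}s, A.~Knowles, and H.-T. Yau. Averaging fluctuations in resolvents of random band matrices. \emph{Ann. Henri Poincar\'e}, 2013.
\bibitem[IMC21]{IMC} J.~Imola, T.~Murakami, and K.~Chaudhuri. Locally differentially private analysis of graph statistics. \emph{USENIX Security}, 2021.
\bibitem[JMNR19]{JMNR} M.~Joseph, J.~Mao, S.~Neel, and A.~Roth. The role of interactivity in local differential privacy. \emph{FOCS}, 2019.
\bibitem[JMR20]{JMR} M.~Joseph, J.~Mao, and A.~Roth. Exponential separations in local differential privacy. \emph{SODA}, 2020.
\bibitem[KLN+11]{KLNRS} S.~Kasiviswanathan, H.~Lee, K.~Nissim, S.~Raskhodnikova, and A.~Smith. What can we learn privately? \emph{SIAM J. Comput.}, 2011.
\bibitem[KNRS13]{KNRS} S.~Kasiviswanathan, K.~Nissim, S.~Raskhodnikova, and A.~Smith. Analyzing graphs with node differential privacy. \emph{TCC}, 2013.
\bibitem[New02]{New} M.~E.~J. Newman. Assortative mixing in networks. \emph{Phys. Rev. Lett.}, 2002.
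\bibitem[Pin94]{Pin} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22(4):1679--1706, 1994.
\bibitem[RSWZ26a]{RSWZa} S.~Raskhodnikova, A.~Smith, C.~Wagaman, and A.~Zavyalov. Local node differential privacy. \emph{FOCS}, 2026. arXiv:2602.15802.
\bibitem[RSWZ26b]{RSWZb} S.~Raskhodnikova, A.~Smith, C.~Wagaman, and A.~Zavyalov. Subgraph counting with local node differential privacy. arXiv:2610.22278, 2026. To appear at \emph{SODA} 2027.
\end{thebibliography}

\appendix
\section{Background on Privacy and Martingales}

Two distributions are \emph{$(\eps,\delta)$-indistinguishable} if they satisfy the inequality of Definition~\ref{def:lndp} in both directions.

\begin{fact}[See \cite{DR}]\label{fact:dp}\leavevmode
\begin{enumerate}
\item[(i)] \emph{(Gaussian mechanism.)} Let $\eps,\delta\in(0,1)$ and $\sigma\ge2\|v-v'\|_2\sqrt{\log(2/\delta)}/\eps$. Then $\cN(v,\sigma^2I)$ and $\cN(v',\sigma^2I)$ are $(\eps,\delta)$-indistinguishable.
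\item[(ii)] \emph{(Composition.)} If each of $k$ adaptive releases is $(\eps,\delta)$-indistinguishable on a pair of inputs, for every history, then their joint release is $(k\eps,k\delta)$-indistinguishable on that pair.
\item[(iii)] \emph{(Group privacy.)} On graphs that differ by $k$ rewirings, the transcripts of an $(\eps,\delta)$-LNDP protocol are $(k\eps,ke^{k\eps}\delta)$-indistinguishable.
\end{enumerate}
\end{fact}

For a martingale $M$, write $\langle M\rangle=\sum_t\E_{t-1}\|M_t-M_{t-1}\|^2$.

\begin{fact}[{\cite[Section 3]{Pin}}]\label{fact:pin}
Let $M$ be a martingale in a separable Hilbert space, with $M_0=0$.
\begin{enumerate}
\item[(i)] If all increments have norm at most $b$, then
\[
\Pr\big[\max_t\|M_t\|\ge u\text{ and }\langle M\rangle\le v\big]\le2\exp\Big(-\frac{u^2}{2v+2bu/3}\Big).
\]
\item[(ii)] If increment $t$ has norm at most a constant $b_t$, then $\Pr[\max_t\|M_t\|\ge u]\le2\exp\big(-u^2/(2\sum_tb_t^2)\big)$.
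\end{enumerate}
\end{fact}

Item (i) follows from Pinelis's Bennett-type inequality by stopping just before the sum of conditional variances exceeds $v$.

\begin{fact}\label{fact:doob}
Let $X\ge0$ satisfy $\E X^2=n^{O(1)}$ and $X\prec B$ for a deterministic $B\ge n^{-O(1)}$. Then $\E X\le n^{o(1)}B$, and $\max_t\E[X\mid\mathcal F_t]\prec B$ for every filtration $(\mathcal F_t)$.
\end{fact}
\begin{proof}
By Cauchy--Schwarz, $X\mathbf 1[X>n^\gamma B]$ has negligible mean. Apply Doob's maximal inequality to its conditional expectations.
\end{proof}

\section{Deferred Proof from Section~\ref{sec:structure}}\label{app:reg}

The first half of this proof resembles the conversion of approximate local randomizers into pure ones \cite{BNS}. Here the error must be controlled over arbitrarily many steps.

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
\emph{Property (R1).} For a step $t$ and an input $S$, call a message $m$ \emph{extreme} if $K_t(m\mid S)$ lies outside the interval $[C^{-2}K_t(m\mid\emp),\,C^2K_t(m\mid\emp)]$. Let $a_t(S)$ and $b_t(S)$ be the probabilities of such a message under $K_t(\cdot\mid S)$ and $K_t(\cdot\mid\emp)$, respectively.

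Move each $K_t(m\mid S)$ to the nearest point of its interval, and renormalize. The normalizing constant lies in $[C^{-2},C^2]$, so (R1) holds with $C_0=C^8$. Each of the two operations has $\ell_1$ cost at most $a_t(S)+b_t(S)$. So the distribution changes by at most $a_t(S)+b_t(S)$ in TV distance.

Fix $G$. In the original protocol, let $\tau_i$ be the first time at which $P_{G-i}(\pi_{\le t})/P_G(\pi_{\le t})$ leaves $[1/C,C]$. If node $i$ sends a message that is extreme for $N_i$ at a step $t\le\tau_i$, then $\tau_i=t$. Also, $P_G\le C\,P_{G-i}$ on prefixes before $\tau_i$. Therefore
\[
\E_G\sum_{t\le\tau_i:\,u_t=i}\big(a_t(N_i)+b_t(N_i)\big)\le P_G(\tau_i<\infty)+C\,P_{G-i}(\tau_i<\infty)=\negl,
\]
by Lemma~\ref{lem:ratio}. Couple the original and modified protocols optimally at each step until they disagree. The probability of a disagreement is at most the sum of these bounds over $i$, plus $P_G(\min_i\tau_i<\infty)$. This is negligible.

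\emph{Property (R2).} Start from the protocol just constructed. Let node $i$ with input $S$ use $K_t(\cdot\mid\emp)$ in place of $K_t(\cdot\mid S)$ whenever
\[
\sum_{s<t:\,u_s=i}\|\phi_s(S)-1\|^2>\log^2n .
\]
This rule depends only on $S$ and earlier rounds, and it preserves (R1). Each summand is at most $C_0^2$, so (R2) holds for large $n$. By Lemma~\ref{lem:rewire}(a), applied to $G$ and each $G-i$, w.o.p.\ the rule is never triggered on input $G$. Hence $P_G$ changes negligibly.
\end{proof}

\end{document}
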